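\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cnorm}[1]{\lVert#1\rVert_{\mathrm c}}
\newcommand{\trinorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{On adjoint and quasi-similar transforms of Read's operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Read's operator $T$ on $\ell_1$ has a quasi-affine transform
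which is the adjoint of an operator on $c_0$ and has no non-trivial invariant
subspace. This answers a question of Schlumprecht and Troitsky in the negative.
We also show that $T$ is quasi-similar to an operator on $\ell_1$ which has a
non-trivial invariant subspace, and that quasi-similarity does not preserve the
existence of invariant subspaces on Hilbert space either.
\end{abstract}
\maketitle

\section{Introduction}

The first operators without non-trivial closed invariant subspaces are due to
P.~Enflo \cite{Enflo} and C.~J.~Read. This note concerns Read's example $T$ on
$\ell_1$ \cite{Read85,Read86}. V.~Lomonosov \cite{Lom} conjectured that no
adjoint operator can be such an example. Th.~Schlumprecht and V.~G.~Troitsky
\cite{ST} proved that $T$ is not an adjoint, and S.~Grivaux and M.~Roginskaya
\cite{GR} proved the same for a large class of operators of Read's type. The
conjecture was recently refuted by the coupled-block construction of an operator
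on $\ell_2$ without invariant subspaces \cite{Claude}; see also \cite{Badea},
and \cite{MG} for $L_p$ with $1<p<\infty$.

An operator $A$ is a \emph{quasi-affine transform} of $B$ if $CA=BC$ for an
injective operator $C$ with dense range. Two operators are \emph{quasi-similar}
if each is a quasi-affine transform of the other. The main theorem of \cite{ST}
provides a diagonal operator $D$ for which the quasi-affine transform $D^{-1}TD$
is the adjoint of an operator on $c_0$ and has a non-trivial invariant subspace.
That paper leaves the following problem open.

\begin{question}[\cite{ST}]
Suppose that a quasi-affine transform of $T$ is the adjoint of an operator on
$c_0$. Must it have a non-trivial invariant subspace?
\end{question}

In the first part of this note we show that the answer is negative
(Theorem~\ref{T:main}). In particular, Lomonosov's conjecture fails on
$\ell_1=c_0^*$, which to our knowledge was not known. We do not decide the
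special case of diagonal transforms, for which a positive answer is expected
in~\cite{ST}.

Quasi-similarity preserves the existence of hyperinvariant subspaces \cite{RR}.
Whether it preserves the existence of invariant subspaces is also recorded as
open in \cite{ST}. In the second part we show that it does not
(Theorem~\ref{T:qs}). Indeed, $T$ is quasi-similar to an operator on $\ell_1$
with a non-trivial invariant subspace, and so is the coupled-block operator to an
operator on $\ell_2$. Only this last assertion relies on the results of
\cite{Claude,Badea}.

The scheme of the first part is taken from the coupled-block construction. Each
level consists of several copies, or slots, of the preceding one. Polynomials can
move a vector from one slot to a later one, and they can also act almost
independently on different slots. Lay-off intervals, and the use of $T^{a+b}/b$
to make coefficients small, come from Read. What we add is a realization of the
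slots inside Read's operator, a norm of bounded variation type in place of the
$L_2$-norm, and a division lemma with Lipschitz estimates, which that norm
requires. The stopping time and the Carleson condition used below are standard
devices of harmonic analysis.

We fix some notation. Scalars are complex and subspaces are closed. We write
$(f_i)_{i\geq0}$ for the unit vector basis of $\ell_1$, $(f_i^*)$ for the
coordinate functionals, and $F$ for the linear span of $(f_i)$. For a polynomial
$p$, the sum of the moduli of its coefficients is denoted by $\cnorm p$.

\section{Two estimates for Read's operator}

The operator $T$ depends on a sequence ${\bf d}=(a_1,b_1,a_2,b_2,\dots)$ of
positive integers. As in \cite{Read86,ST}, we assume throughout that $\bf d$
\emph{increases sufficiently rapidly}, that is, every term exceeds a suitable
function of the preceding terms. Put $a_0=1$, $v_0=0$ and $v_n=n(a_n+b_n)$.

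\begin{defin}
The basis $(e_i)$ of $F$ is determined by $e_0=f_0$ and by the following
relations, where $n\geq1$, $a=a_n$ and $b=b_n$.
\begin{enumerate}
\item[(A)] $f_i=a_{n-r}(e_i-e_{i-ra})$ if $ra\leq i\leq ra+v_{n-r}$ and
 $1\leq r\leq n$.
\item[(B)] $f_i=2^{((r+1/2)a-i)/\sqrt a}e_i$ if $ra+v_{n-r}<i<(r+1)a$ and
 $1\leq r<n$, or if $r=0$ and $v_{n-1}<i<a$.
\item[(C)] $f_i=e_i-be_{i-b}$ if $r(a+b)\leq i\leq na+rb$ and $1\leq r\leq n$.
\item[(D)] $f_i=2^{((r+1/2)b-i)/\sqrt b}e_i$ if $na+rb<i<(r+1)(a+b)$ and
 $0\leq r<n$.
\end{enumerate}
Read's operator is given by $Te_i=e_{i+1}$.
\end{defin}

By \cite{Read86}, $T$ extends to a bounded operator on $\ell_1$ without
non-trivial invariant subspaces. The intervals in (A)--(D) partition
$(v_{n-1},v_n]$; we call them the intervals of stage $n$. We identify $e_i$ with
$z^i$, so that $F$ is the space of polynomials and $T$ is multiplication by $z$.
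The norm which $F$ inherits from $\ell_1$ is denoted by $\norm\cdot_T$.

\begin{lem}\label{L:read}
Let $0\leq s<m$, and put $\alpha=a_{s+1}$, $\rho=2^{1/\sqrt\alpha}$,
$h=a_m+b_m$ and $u=z^h/b_m$. Then, for integers $r,j\geq0$,
\begin{enumerate}
\item[(a)] $\norm{u^rz^j-z^j}_T\leq3/\alpha$ if $j\leq v_s$ and $r<m-s$;
\item[(b)] $\norm{u^rz^j}_T\leq4\rho^j/\alpha$ if $j>v_s$ and $rh+j\leq v_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a=a_m$ and $b=b_m$. Applying (C) $r$ times we obtain
\begin{equation}\label{E:C}
\norm{u^rz^j-z^{ra+j}}_T\leq2/b\qquad\text{if }ra+j\leq ma.
\end{equation}
Together with (A) this gives (a).

Put $\theta(j)=2^{j/\sqrt a}/a\leq\rho^j/\alpha$. The relations (A)--(D),
\eqref{E:C} and the rapid growth of $\bf d$ show that
$\norm{e_i}_T\leq2^{\sqrt a}/a$ for $i\leq ma$, and
$\norm{e_i}_T\leq2^{\sqrt b}\leq\theta(b)$ for $i\leq v_m$. This settles (b) for
$j\geq b$. If $j<b$ and $ra+j>ma$, then (D) gives
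$\norm{e_{rh+j}}_T=2^{(ra+j-b/2)/\sqrt b}\leq\theta(j)$.

Now let $ra+j\leq ma$. By \eqref{E:C} it suffices to show that
$\norm{e_{ra+j}}_T\leq2\rho^j/\alpha$. If $j\geq a$, this norm is at most
$2^{\sqrt a}/a\leq\theta(j)$. If $j<a$ and $ra+j$ lies in an interval (B) of
stage $m$, it equals $2^{(j-a/2)/\sqrt a}\leq\theta(j)$. For $r=0$ the cases
treated so far cover all $j\in(v_{m-1},v_m]$. As $m>s$ was arbitrary, it follows
that $\norm{e_j}_T\leq\rho^j/\alpha$ for every $j>v_s$. In the remaining case
$r\geq1$ and $v_s<j\leq v_{m-r}$. Then $m-r>s$, and (A) yields
$\norm{e_{ra+j}}_T\leq\norm{e_j}_T+1/\alpha\leq2\rho^j/\alpha$.
\end{proof}

For $s\geq1$ and $0<\lambda<1$ consider the norm one functional
$$\psi_{s,\lambda}=\sum_{v_s<i<a_{s+1}}\lambda^{i-v_s-1}f_i^*.$$

\begin{lem}\label{L:shift}
We have $\norm T\leq2$ and $\liminf_k\norm{T^k}/k=0$. Moreover,
$T^*\psi_{s,\lambda}-\lambda\psi_{s,\lambda}\to0$ in norm as $s\to\infty$.
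\end{lem}

\begin{proof}
If $i$ and $i+1$ lie in the same interval of stage $n$, then $Tf_i=cf_{i+1}$ with
$1\leq c\leq1+a_n^{-1/2}$. In an interval (B) of stage $n$, $\norm{e_i}_T$ is at
most $2^{-\sqrt{a_n}/3}$ at the first index and at least $2^{\sqrt{a_n}/3}$ at
the last. The same holds for (D) with $b_n$ in place of $a_n$. Also
$\norm{e_{ra_n}}_T\leq2$ and $\norm{e_{r(a_n+b_n)}}_T\leq3b_n^n$ for
$1\leq r\leq n$. Hence, if $i$ is the last index of an interval of stage $n$,
then $Tf_i$ has norm at most $1/a_n$, apart from the term $-a_te_{v_t+1}$ with
$t=n-r$ which occurs in case (A). That term is a multiple of $f_{v_t+1}$ of norm
at most $1/a_{t+1}$. Since $\norm{Tf_0}_T\leq1$, we get $\norm T\leq2$.

Let $\Pi$ be the coordinate projection onto the indices $i>v_s$. Put
$Wf_i=f_{i+1}$ if $i>v_s$ and $i,i+1$ lie in the same interval, and $Wf_i=0$
otherwise. The preceding estimates show that
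$$\norm{\Pi T-W}\leq\eta:=2a_{s+1}^{-1/2}.$$
This implies the assertion about $\psi_{s,\lambda}$, because
$\norm{W^*\psi_{s,\lambda}-\lambda\psi_{s,\lambda}}=\lambda^{a_{s+1}-v_s-1}$.

Let $T'=(I-\Pi)T+W$. On the range of $I-\Pi$ this is multiplication by $z$ modulo
$z^{v_s+1}$, and it has norm at most $2$ there. From
$$T'^k=W^k+\sum_{i<k}T'^i(I-\Pi)TW^{k-1-i}$$
we get $\norm{T'^k}\leq M:=2^{v_s+2}$ for all $k$. Therefore
$\norm{T^k}\leq M(1+M\eta)^k$. We may assume that $sM^2\eta\leq1$. Then
$\norm{T^k}\leq3k/s$ for $k=sM$.
\end{proof}

\section{An adjoint quasi-affine transform without invariant subspaces}

We shall complete $F$ in a stronger norm, which is built level by level along a
sequence $0=s_0<s_1<\cdots$. Let $F_n$ be the space of polynomials of degree less
than $d_n=v_{s_n}+1$, and let $F_n^0$ consist of those which vanish at $0$. Let
$t_n$ be multiplication by $z$ modulo $z^{d_n}$ on $F_n$. Each $F_n$ will carry an
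auxiliary norm $\abs\cdot_n$, and we use the same symbol for the corresponding
operator norm. On $F_0=\mathbb C$ it is the modulus.

At level $n$ we put $L=4^n$ and $*=L+1$. We shall have a decomposition
\begin{equation}\label{E:dec}
F_n=g_1F_{n-1}\oplus\dots\oplus g_*F_{n-1}\oplus J_n,\qquad g_1+\dots+g_*=1,
\end{equation}
where the $g_i$ are non-zero polynomials and $J_n$ has a norm $\abs\cdot$ making
it isometric to a finite-dimensional $\ell_1$-space. We call $g_iF_{n-1}$ the
$i$-th \emph{slot}. Write $p=\sum_ig_ip_{[i]}+p_{[J]}$ accordingly, and set
\begin{equation}\label{E:aux}
\abs p_n=\abs{p_{[*]}}_{n-1}+\frac1L\sum_{i=1}^L\abs{p_{[i]}}_{n-1}+\abs{p_{[J]}}.
\end{equation}
Let $E_n=\{p\in F_n:p_{[*]}=0\}$. By $\diag(B_1,\dots,B_*;B')$ we denote the
operator acting as $B_i$ on $p_{[i]}$ and as $B'$ on $p_{[J]}$. We abbreviate
$\diag(B,\dots,B;B')$ to $B\boxplus B'$.

\begin{prop}\label{P:step}
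Suppose that $s=s_{n-1}$ and $\abs\cdot_{n-1}$ are given, and let $\eta>0$. If
$a_{s+1}$ exceeds a bound which depends only on $n$, $\eta$ and
$(F_{n-1},\abs\cdot_{n-1})$, then there are $s_n>s$ and a decomposition
\eqref{E:dec} with the following properties.
\begin{enumerate}
\item[(a)] $\abs{t_n-t_{n-1}\boxplus V_n}_n\leq\eta$ for some contraction $V_n$
 on $J_n$.
\item[(b)] There are polynomials $\gamma_1,\dots,\gamma_*$ with
 $\sum_i\cnorm{\gamma_i}\leq1$ such that, for all $q_1,\dots,q_*\in F_{n-1}^0$,
 the polynomial $q=\sum_i\gamma_iq_i$ belongs to $F_n^0$ and
 $$\bigl|q(t_n)-\diag\bigl(q_1(t_{n-1}),\dots,q_*(t_{n-1});0\bigr)\bigr|_n
 \leq\eta\max_i\cnorm{q_i}.$$
\item[(c)] For each $i\leq L$ there is $k$ such that $z^{2k+1}$ divides
 $g_{i+1},\dots,g_*$, while $z^{k+1}$ divides no $p\in F_n$ with $p_{[i]}\neq0$.
\item[(d)] $\norm p_T\leq\eta\abs p_n$ for $p\in E_n$.
\end{enumerate}
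\end{prop}

\begin{proof}
Put $d=d_{n-1}$, $Q=2d+2$ and $s_n=m=s+Q^{L+1}$. Let $\alpha,\rho,h,u$ be as in
Lemma~\ref{L:read}, and let $b=b_m$. Fix a small $\eps\in(0,1/d)$, and suppose
that $\alpha\geq\eps^{-(d+m+1)}$. Since $b\geq\alpha$ and
$\rho^{h-1}\geq2^{\sqrt b}\geq b^2$, we have
\begin{equation}\label{E:par}
\rho\leq1+\eps,\qquad\rho^d\leq2,\qquad\eps^{d+m}\rho^{h-1}\geq b/\eps.
\end{equation}
The constants in $O(\cdot)$ below depend only on $n$ and
$(F_{n-1},\abs\cdot_{n-1})$, so it suffices to prove (a), (b) and (d) with
$O(\eps)$ in place of $\eta$.

Let $U_i=u^{Q^{i-1}}$ for $1\leq i\leq L+1$, and $U_{L+2}=0$. Put $G_1=1$ and
$G_i=U_i$ for $i\geq2$, and define
$$g_i=G_i-G_{i+1},\qquad\gamma_i=U_i-U_{i+1}.$$
Then $\sum_ig_i=1$, and $\sum_i\cnorm{\gamma_i}\leq2(L+1)/b\leq1$ if $\eps$ is
small.

Call a pair $(r,j)$ \emph{regular} if $0\leq j<d$, $0\leq r<Q^{L+1}$, and the
digits of $r$ in base $Q$ have sum at most $j+1$. For such a pair let $i(r)$ be
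the least $i\geq1$ with $r<Q^i$. Call $(r,j)$ a \emph{lay-off} pair if $r\geq0$,
$d\leq j<h+d$, $rh+j\leq v_m$, and $(r+1,j-h)$ is not regular; note that then
$r<m$. As $(r,j)$ runs through the pairs of both kinds, the degree of $u^rz^j$
takes each of the values $0,\dots,v_m$ exactly once. Let $J_n$ be the span of the
vectors
\begin{align*}
x_{r,j}&=\eps^{-j-1}(u^r-G_{i(r)})z^j,&&(r,j)\text{ regular},\ u^r\neq G_{i(r)},\\
y_{r,j}&=\eps^{-d-1-r}\rho^{-j}u^rz^j,&&(r,j)\text{ lay-off},
\end{align*}
normed so that they form the unit vector basis of an $\ell_1$-space. The other
regular monomials are the $G_iz^j$ with $j<d$, and they span the sum of the slots.
Thus \eqref{E:dec} holds. Let $V_ny_{r,j}=y_{r,j+1}$ if $(r,j+1)$ is a lay-off
pair, and let $V_n$ vanish on the other basis vectors.

(a), (b). Let $w$ be either $zU_i$, or $z$ (in which case we put $i=1$). Then
$w\cdot u^rz^j=u^{r'}z^{j+1}$, where $r'=r+Q^{i-1}$ or $r'=r$, respectively.

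Suppose first that $(r,j)$ is regular. No carry occurs in forming $r'$. If
$j+1<d$, then $(r',j+1)$ is regular and $i(r')=\max(i,i(r))$. If $j+1=d$, then
$(r',d)$ is a lay-off pair, $\abs{u^{r'}z^d}_n\leq2\eps^{d+1}$, and
$t_{n-1}z^j=0$. In both cases
$$\bigl|w(t_n)(u^rz^j)-G_{\max(i,i(r))}\cdot t_{n-1}z^j\bigr|_n\leq2\eps^{j+2}.$$
This applies in particular to the monomials $G_kz^j$. By subtraction it also
gives $\abs{w(t_n)x_{r,j}}_n\leq4\eps$.

Suppose next that $(r,j)$ is a lay-off pair. If $r'h+j+1>v_m$, then
$w(t_n)y_{r,j}=0$. If $(r',j+1)$ is a lay-off pair, then
$w(t_n)y_{r,j}=\rho\eps^{r'-r}y_{r',j+1}$. Otherwise $j\geq h-1$ and
$u^{r'}z^{j+1}=bu^{r'+1}z^{j+1-h}$, where $(r'+1,j+1-h)$ is regular or $j+1-h=d$.
This vector has norm $O(b)$, so $\abs{w(t_n)y_{r,j}}_n=O(\eps)$ by \eqref{E:par}.

We have proved (a). We have also shown that $(zU_i)(t_n)$ is within $O(\eps)$ of
the operator which acts as $t_{n-1}$ in the slots $i,\dots,*$ and as $0$
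elsewhere. Hence $(z\gamma_i)(t_n)$ is within $O(\eps)$ of the operator which acts
as $t_{n-1}$ in slot $i$ and as $0$ elsewhere. Write $q_i=z\tilde q_i$. By (a),
$\tilde q_i(t_n)$ is within $O(\eps)\cnorm{q_i}$ of
$\tilde q_i(t_{n-1})\boxplus\tilde q_i(V_n)$. Multiplying these two estimates and
summing over $i$ we obtain (b).

(c). If $p_{[i]}\neq0$, then $p$ contains a regular monomial $u^rz^j$ with
$r<Q^i$. The digits of $r$ have sum at most $d$, so its degree is less than
$(d+1)Q^{i-1}h=Q^ih/2$. On the other hand, $g_{i+1},\dots,g_*$ are divisible by
$z^{Q^ih}$. Take $k=Q^ih/2-1$.

(d). By Lemma~\ref{L:read}, the $T$-norms of the vectors $x_{r,j}$, $y_{r,j}$ and
$g_iz^j$ (with $i\leq L$ and $j<d$) are all $O(\eps)$.
\end{proof}

The next lemma allows us to divide by $p$ with control of the Lipschitz constant
of the remainder. The truncation of a square in its proof is familiar from the
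theory of Lipschitz algebras \cite{Sherbert}.

\begin{lem}\label{L:div}
Let $\mathcal A=\mathbb C[z]/(z^d)$, with any norm, and let $0\leq k<d$. Let
$\varphi$ be a scalar Lipschitz function on $\mathcal A$ whose support is compact
and contains no multiple of $z^{k+1}$. Then for every $\eps>0$ there is a
compactly supported Lipschitz map $\Phi\colon\mathcal A\to\mathcal A$ such that
the map $p\mapsto\Phi(p)p-\varphi(p)z^{2k}$ has supremum norm and Lipschitz
constant at most $\eps$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$ take $\Phi(p)=\varphi(p)p^{-1}$. For $k\geq1$
write $p=p'+z^kp''$ with $\deg p'<k$ and $\deg p''<d-k$. By compactness there is
$\delta_0>0$ such that $p''(0)\neq0$ on the set
$\supp\varphi\cap\{\norm{p'}\leq2\delta_0\}$. Then $(p'')^{-2}$ is Lipschitz on
this set, and we extend it to a bounded Lipschitz map on $\mathcal A$. For
$\delta\leq\delta_0$ put $\theta(p)=\min\bigl(1,(2-\norm{p'}/\delta)_+\bigr)$.
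Since $z^{2k}(p'')^2=(p-p')^2$, we have
$$\varphi\theta z^{2k}=p\cdot\varphi\theta\,(p-2p')(p'')^{-2}
+\varphi\theta\,(p')^2(p'')^{-2}.$$
The supremum norm and the Lipschitz constant of $\theta\,(p')^2$ are $O(\delta)$,
and hence so are those of the last term. Fix $\delta$ small. The support of
$\varphi(1-\theta)$ contains no multiple of $z^k$. Apply the induction hypothesis
to this function, multiply the result by $z^2$, and add
$\varphi\theta\,(p-2p')(p'')^{-2}$.
\end{proof}

By \eqref{E:dec}, every $p\in F_{n-1}$ satisfies $p_{[i]}=p$ for all $i$, and
$p_{[J]}=0$. Thus $\abs p_n=2\abs p_{n-1}$, and in particular $\abs1_n=2^n$. Put
$\chi(t)=\min(1,(4t-1)_+)$, and define, for $p\in F_n$ and $i\leq L$,
\begin{align*}
\varphi_i(p)&=\min\bigl(1,(3-2^{-n}\abs p_n)_+\bigr)\,
 \chi\bigl(2^{1-n}\abs{p_{[i]}}_{n-1}\bigr),\\
\Psi_n(p)&=\sum_{i=1}^{L-1}\varphi_i(p)g_{i+1}+\frac1L\sum_{i=1}^L\varphi_i(p)g_*.
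\end{align*}
By \eqref{E:aux},
$\frac1L\sum_i\abs{\varphi_i(p)-\varphi_i(\tilde p)}\leq9\cdot2^{-n}\abs{p-\tilde p}_n$.
Hence $\Psi_n$ is $9$-Lipschitz for $\abs\cdot_n$, and $\abs{\Psi_n}_n\leq2^n$.
Proposition~\ref{P:step}(c) allows us to apply Lemma~\ref{L:div} to each
$\varphi_i$. We obtain a compactly supported Lipschitz map
$\Phi_n\colon F_n\to F_n^0$ such that $\Theta_n(p)=\Phi_n(p)p\bmod z^{d_n}$
satisfies, with respect to $\abs\cdot_n$,
\begin{equation}\label{E:Theta}
\abs{\Theta_n-\Psi_n}_n\leq4^{-n},\qquad\abs{\Theta_n}_n\leq2^{n+1},\qquad
\Theta_n\text{ is $10$-Lipschitz}.
\end{equation}
Let $M_0=1$. Choose $M_n\geq M_{n-1}$ so that $\Phi_n$, as a map from
$\abs\cdot_n$ to $\cnorm\cdot$, has supremum norm and Lipschitz constant at most
$2^{-n-1}M_n$.

We now carry out the construction for $n=1,2,\dots$, applying
Proposition~\ref{P:step} at level $n$ with
\begin{equation}\label{E:eta}
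\eta=\eta_n=\bigl(64^nd_{n-1}2^{d_{n-1}}M_{n-1}\bigr)^{-1}.
\end{equation}
All objects of level $n-1$ are chosen as functions of $a_1,b_1,\dots,a_s,b_s$,
where $s=s_{n-1}$. So the requirement on $a_{s+1}$ is met if $\bf d$ increases
sufficiently rapidly.

We have $F_n=F_{n-1}\oplus E_n$. Define
$$X=\bigl(F_0\oplus E_1\oplus E_2\oplus\cdots\bigr)_{\ell_1},$$
where $E_n$ carries the norm $\abs\cdot_n$. Denote the norm of $X$ by
$\norm\cdot$, and the natural projection onto $F_n$ by $P_n$. For $p\in F_n$ we
have $P_{n-1}p=p_{[*]}$ and
\begin{equation}\label{E:norm}
\norm p=\norm{p_{[*]}}+\frac1L\sum_{i=1}^L\abs{p_{[i]}-p_{[*]}}_{n-1}+\abs{p_{[J]}}.
\end{equation}
Induction shows that $2^{-n}\abs p_n\leq\norm p\leq2^n\abs p_n$, and that $F_n$ and
$E_n$, with the norm $\abs\cdot_n$, are isometric to finite-dimensional
$\ell_1$-spaces. Thus $X$ is isometric to $\ell_1$, and its predual
$(F_0^*\oplus E_1^*\oplus\cdots)_{c_0}$ is isometric to $c_0$.

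Let $B$ be an operator on $F_n$, and let $B_l$, $l>n$, be uniformly bounded
operators on $J_l$. Then $B\boxplus B_{n+1}\boxplus B_{n+2}\boxplus\cdots$,
bracketed from the left, is an operator on $X$. It acts as $B$ on $F_n$. It leaves
each $E_l$ with $l>n$ invariant, and has norm at most
$\max(\abs B_n,\sup_l\abs{B_l})$ there. Being block diagonal with
finite-dimensional blocks, it is the adjoint of an operator on $c_0$. Put
$$S_n=t_n\boxplus V_{n+1}\boxplus V_{n+2}\boxplus\cdots.$$
By Proposition~\ref{P:step}(a), $\abs{t_n}_n\leq2$ and
$\norm{S_n-S_{n-1}}\leq4^n\eta_n$. Hence $\norm{S_n}\leq2$, and $S_n$ converges in
norm to an operator $S$, which is again the adjoint of an operator on $c_0$. On $F$
it is multiplication by $z$. By Proposition~\ref{P:step}(d), the identity map of
$F$ extends to a compact operator $C\colon X\to\ell_1$ with dense range, and
$CS=TC$.

\begin{thm}\label{T:main}
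The operator $S$ has no non-trivial invariant subspace, and $C$ is injective. Thus
Read's operator has a quasi-affine transform on $\ell_1$ which is the adjoint of
an operator on $c_0$ and has no non-trivial invariant subspace.
\end{thm}

We shall view a vector $\xi\neq0$ as an $F_n$-valued function on a tree, and
multiply each of its values $p$ by $\Phi_n(p)$. The product is close to $1$, and a
single polynomial in $S$ performs all these multiplications approximately.

Fix $N$. For $k\leq N$ let $\Omega_k$ be the set of sequences
$\sigma=(\sigma_{k+1},\dots,\sigma_N)$, where $\sigma_l$ is the number of a slot at
level $l$; the set $\Omega_N$ is a single point. Let $o=(*,\dots,*)$, and let
$\mu(\sigma)$ be the product of the numbers $4^{-l}$ over all $l$ with
$\sigma_l\neq*$. For $\sigma\neq o$, define $\sigma^-$ by changing to $*$ the last
entry of $\sigma$ which differs from $*$. This makes $\Omega_k$ a tree with root
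$o$, in which $\sigma^-$ is the parent of $\sigma$. We write $\tau\succ\sigma$ if
$\tau$ is a strict descendant of $\sigma$. For a function $x$ from $\Omega_k$ to a
normed space put
\begin{gather*}
\Var_\sigma x=\sum_{\tau\succ\sigma}\mu(\tau)\norm{x(\tau)-x(\tau^-)},\qquad
\Var x=\Var_ox,\\
\trinorm x=\max_\sigma\max\bigl(\norm{x(\sigma)},\ \mu(\sigma)^{-1}\Var_\sigma x\bigr).
\end{gather*}
In these expressions, vectors of $F_k$ and operators on $F_k$ are measured by
$\abs\cdot_k$, while polynomials used as multipliers are measured by
$\cnorm\cdot$.

For $\xi\in X$ define $\xi^k\colon\Omega_k\to F_k$ by
$$\xi^k(\sigma)=(P_N\xi)_{[\sigma_N][\sigma_{N-1}]\cdots[\sigma_{k+1}]}.$$
In the other direction, for $x\colon\Omega_k\to F_k$ let
$\langle x\rangle=\sum_\sigma g_{\sigma_N}\cdots g_{\sigma_{k+1}}x(\sigma)\in F_N$,
where $g_{\sigma_l}$ is taken at level $l$.

\begin{prop}\label{P:tree}
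The following statements hold.
\begin{enumerate}
\item[(a)] $\norm{\langle x\rangle}=\norm{x(o)}+\Var x$. Also $\xi^k(o)=P_k\xi$
 and $\Var\xi^k\leq\norm{\xi-P_k\xi}$.
\item[(b)] If $x$ is a function on $\Omega_{k-1}$, then
 $\trinorm{x(i,\cdot)}\leq\trinorm x$ for every slot $i$ at level $k$.
\item[(c)] If $x\colon\Omega_k\to F_k$ and the values of $R$ are operators on
 $F_k$, then $\Var(Rx)\leq2\trinorm R\bigl(\abs{x(o)}_k+\Var x\bigr)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Iterating \eqref{E:aux} we get
$\abs p_N\geq\sum_\sigma\mu(\sigma)\abs{p^k(\sigma)}_k$ for $p\in F_N$, with
equality if $p=\langle x\rangle$. Apply this, with $N-1$ in place of $N$, to the
differences in \eqref{E:norm}, and use induction on $N$.

(b) We have $(i,\tau)^-=(i,\tau^-)$ for $\tau\neq o$, and the ratio
$\mu(i,\tau)/\mu(\tau)$ does not depend on $\tau$.

(c) Clearly
$$\Var(Rx)\leq\trinorm R\Var x+
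\sum_{\tau\neq o}\mu(\tau)\abs{R(\tau)-R(\tau^-)}_k\abs{x(\tau^-)}_k.$$
Now $\abs{x(\tau^-)}_k\leq\abs{x(o)}_k+
\sum_{o\prec\sigma\prec\tau}\abs{x(\sigma)-x(\sigma^-)}_k$. Substitute this, sum
over $\tau$ first, and use $\Var_\sigma R\leq\trinorm R\mu(\sigma)$.
\end{proof}

The following lemma is the key step. Its constants do not depend on $N$.

\begin{lem}\label{L:key}
Let $1\leq n<N$, and let $A\colon\Omega_n\to F_n^0$ satisfy $\trinorm A\leq M_n$.
Let $\xi\in X$, and put $y(\sigma)=A(\sigma)\xi^n(\sigma)\bmod z^{d_n}$. Then there
is a polynomial $q$ such that
$$\norm{q(S)\xi-\langle y\rangle}\leq2^{1-n}\norm\xi
+(2^{d_n}+1)M_n\norm{\xi-P_N\xi}.$$
\end{lem}

\begin{proof}
Define $q_k\colon\Omega_k\to F_k^0$ for $n\leq k\leq N$ by $q_n=A$ and
$$q_k(\sigma)=\sum_i\gamma_iq_{k-1}(i,\sigma),$$
where the $\gamma_i$ are those of level $k$. By Propositions~\ref{P:step}(b) and
\ref{P:tree}(b), $\trinorm{q_k}\leq M_n$. Let $q$ be the only value of $q_N$. Put
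$y_k(\sigma)=q_k(\sigma)(t_k)\,\xi^k(\sigma)$, so that $y_n=y$ and
$\langle y_N\rangle=q(t_N)P_N\xi$. For $k>n$ we have
$\langle y_k\rangle-\langle y_{k-1}\rangle=\langle R_k\xi^k\rangle$, where
$$R_k(\sigma)=q_k(\sigma)(t_k)-
\diag\bigl(q_{k-1}(1,\sigma)(t_{k-1}),\dots,q_{k-1}(*,\sigma)(t_{k-1});0\bigr).$$
This operator depends linearly on the $4^k+1$ polynomials $q_{k-1}(i,\sigma)$. So
Proposition~\ref{P:step}(b) gives $\abs{R_k(\sigma)}_k\leq\eta_kM_n$ and
$\trinorm{R_k}\leq(4^k+1)\eta_kM_n$. Since
$\abs{\xi^k(o)}_k+\Var\xi^k\leq2^k\norm\xi$, Proposition~\ref{P:tree} and
\eqref{E:eta} yield
$$\norm{\langle R_k\xi^k\rangle}\leq(2^k+2)(4^k+1)2^k\eta_kM_n\norm\xi
\leq2^{-k}\norm\xi.$$
Summing over $k$, we obtain
$\norm{q(t_N)P_N\xi-\langle y\rangle}\leq2^{-n}\norm\xi$.

We have $\abs{A(\sigma)(t_n)}_n\leq2^{d_n}M_n$. The bound on $\abs{R_k(\sigma)}_k$
then shows, by induction on $k$, that $\abs{q(t_N)}_N\leq(2^{d_n}+1)M_n$. Also
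$\abs{q(V_l)}\leq\cnorm q\leq M_n$ for every $l$. Since
$q(S_N)=q(t_N)\boxplus q(V_{N+1})\boxplus\cdots$, it follows that
$$\norm{q(S_N)\xi-q(t_N)P_N\xi}\leq(2^{d_n}+1)M_n\norm{\xi-P_N\xi}.$$
Finally, $\deg q<d_N$, so \eqref{E:eta} gives
$$\norm{q(S)-q(S_N)}\leq M_nd_N2^{d_N}\sum_{l>N}4^l\eta_l\leq2^{-n}.$$
Adding the three estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $0\neq\xi\in X$, and put $\xi_n=P_n\xi$ and $\delta_n=\norm{\xi-\xi_n}$. Since
$1$ is a cyclic vector for $S$, it suffices to show that $1$ lies in the closed
span of the orbit of $\xi$.

The sequence $\abs{\xi_n}_n$ is non-decreasing and eventually positive. It
satisfies
$\bigl|\abs{\xi_n}_n-2\abs{\xi_{n-1}}_{n-1}\bigr|\leq\delta_{n-1}-\delta_n$.
Therefore $2^{-n}\abs{\xi_n}_n$ converges, and its limit is at least
$2^{-k}(\abs{\xi_k}_k-\delta_k)$ for every $k$. This is positive for large $k$. So
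after scaling $\xi$ we may assume that the limit is $1$.

Fix $n$ so large that $\delta_n\leq1$, $2^{-n}\abs{\xi_n}_n\leq2$ and
$2^{1-n}\abs{\xi_{n-1}}_{n-1}\geq1/2$. Then
$1-\varphi_i(\xi_n)\leq2^{3-n}\abs{(\xi_n)_{[i]}-\xi_{n-1}}_{n-1}$, and
\eqref{E:norm} gives
$$\frac1L\sum_{i=1}^L\bigl(1-\varphi_i(\xi_n)\bigr)\leq2^{3-n}\delta_{n-1}.$$
We have $\sum_ig_i=1$, $\norm{g_*}\leq2^n$, and $\norm{g_i}=2^{n-1}/L$ for
$i\leq L$. Hence $\norm{1-\Psi_n(\xi_n)}\leq2^{-n-1}+12\delta_{n-1}$, and by
\eqref{E:Theta},
\begin{equation}\label{E:root}
\norm{1-\Theta_n(\xi_n)}\leq2^{1-n}+12\delta_{n-1}.
\end{equation}

Let $N>n$, and consider the function $x=\xi^n$ on $\Omega_n$. It satisfies
$x(o)=\xi_n$ and $\Var x\leq\delta_n$. Call $\sigma$ \emph{heavy} if
$\Var_\sigma x>2^n\mu(\sigma)$. Call $\sigma$ \emph{good} if neither $\sigma$ nor
any of its ancestors is heavy; the root is good. Let $\mathcal H$ be the set of
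heavy nodes with a good parent. The subtrees issuing from these nodes are disjoint,
so for good $\sigma$ we have
\begin{equation}\label{E:heavy}
\sum_{\tau\in\mathcal H,\ \tau\succ\sigma}\mu(\tau)\leq2^{-n}\Var_\sigma x
\leq\mu(\sigma).
\end{equation}
Put $A(\sigma)=\Phi_n(x(\sigma))$ if $\sigma$ is good, and $A(\sigma)=0$ otherwise.
If $\sigma$ is not good, then $\Var_\sigma A=0$. If $\sigma$ is good, then
\eqref{E:heavy} gives
$$\Var_\sigma A\leq2^{-n-1}M_n\bigl(\Var_\sigma x+\mu(\sigma)\bigr)
\leq M_n\mu(\sigma).$$
Thus $\trinorm A\leq M_n$, and Lemma~\ref{L:key} applies. The function $y$ in that
lemma equals $\Theta_n(x(\sigma))$ at good nodes and $0$ elsewhere. By
\eqref{E:Theta} and \eqref{E:heavy},
$$\Var y\leq10\Var x+2^{n+1}\cdot2^{-n}\Var x\leq12\delta_n.$$
Proposition~\ref{P:tree}(a) and \eqref{E:root} now show that
$\norm{\langle y\rangle-1}\leq2^{1-n}+24\delta_{n-1}$. Hence there is a polynomial
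$q$ with
$$\norm{q(S)\xi-1}\leq2^{1-n}(1+\norm\xi)+24\delta_{n-1}+(2^{d_n}+1)M_n\delta_N.$$
Let first $N\to\infty$ and then $n\to\infty$. It follows that $\xi$ is cyclic.

The kernel of $C$ is a proper $S$-invariant subspace, and so it is zero.
\end{proof}

\begin{remark}
By passing to annihilators we see that the operator on $c_0$ whose adjoint is $S$
has no non-trivial invariant subspace either.
\end{remark}

\section{Quasi-similarity does not preserve invariant subspaces}

\begin{thm}\label{T:qs}
\leavevmode
\begin{enumerate}
\item[(a)] Read's operator is quasi-similar to an operator on $\ell_1$ which has a
 non-trivial invariant subspace.
\item[(b)] There are two quasi-similar operators on $\ell_2$, exactly one of which
 has a non-trivial invariant subspace.
\end{enumerate}
\end{thm}

In both cases we restrict the given operator to a space which lies between the
whole space and the range of a commuting operator. The invariant subspace comes
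from successive corrections in the manner of S.~Brown \cite{Brown}.

Let $A$ be an operator on a Banach space $Z$ with $\norm A\leq2$. Fix
$p\in\{1,2\}$ and numbers $\lambda_1,\lambda_2,\ldots\in[0,1)$. For $\beta\in Z^*$
and $x\in Z$ put
$$\pi_j(z)=4^{-j}\prod_{l=1}^j(z-\lambda_l),\qquad
[\beta,x]=\bigl(\beta(\pi_j(A)x)\bigr)_{j\geq0}\in\ell_p.$$
Since $\norm{\pi_j(A)}\leq(3/4)^j$, we have
$\norm{[\beta,x]}\leq4\norm\beta\norm x$.

\begin{lem}\label{L:qs}
Let $K$ be an injective operator on $Z$ with dense range which commutes with $A$.
Suppose that for all $c\in\ell_p$ and $\eps>0$ there are $x\in Z$ and
$\beta\in Z^*$ such that
\begin{equation}\label{E:H}
\norm x<\eps,\qquad\norm{K^*\beta}<\eps,\qquad\norm{[\beta,x]-c}<\eps.
\end{equation}
Then $A$ is quasi-similar to an operator with a non-trivial invariant subspace,
acting on a subspace of $Z\oplus_p\ell_p$.
\end{lem}

\begin{proof}
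By density we may take $x\in KZ$ in \eqref{E:H}. Start with $x_0\in KZ$ and
$\beta_0\in Z^*$ such that $\norm{x_0}=\norm{K^*\beta_0}=1$. Write
$\bar x_n=\sum_{k\leq n}x_k$ and $\bar\beta_n=\sum_{k\leq n}\beta_k$. At step $n$,
choose $x_n\in KZ$ and $\beta_n$ satisfying \eqref{E:H} with
$c=-[\bar\beta_{n-1},\bar x_{n-1}]$. For $k<n$, both $[\beta_k,x_n]$ and
$[\beta_n,x_k]=[K^*\beta_n,K^{-1}x_k]$ tend to $0$ with $\eps$. Taking $\eps$ small
we can therefore arrange that
\begin{gather*}
\norm{x_n},\ \norm{K^*\beta_n},\ \norm{[\bar\beta_n,\bar x_n]}\leq4^{-n},\\
\norm{[\beta_k,x_n]},\ \norm{[\beta_n,x_k]}\leq8^{-n}\quad(k<n).
\end{gather*}
It follows that $\norm{[\beta_n,x_n]}=O(4^{-n})$.

Let $Y$ be the Banach space of those $y\in Z$ for which
$$\norm y_Y=\Bigl(\norm y^p+\sum_n2^{np}\norm{[\beta_n,y]}^p\Bigr)^{1/p}<\infty.$$
It embeds isometrically in $Z\oplus_p\ell_p$. Since
$z\pi_j=\lambda_{j+1}\pi_j+4\pi_{j+1}$, the operator $A$ acts boundedly on $Y$.
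Since $[\beta_n,Ky]=[K^*\beta_n,y]$, the operator $K$ maps $Z$ boundedly into $Y$.
Let $Y_0$ be the closure of $KZ$ in $Y$, and let $B$ be the restriction of $A$ to
$Y_0$. The map $K\colon Z\to Y_0$ and the inclusion $Y_0\to Z$ show that $A$ and
$B$ are quasi-similar.

The estimates above give $\norm{x_n}_Y=O(2^{-n})$ and
$\norm{\beta_n}_{Y^*}\leq2^{-n}$. So $\bar x_n\to\bar x$ in $Y_0$ and
$\bar\beta_n\to\bar\beta$ in $Y_0^*$. Both $\bar x$ and $\bar\beta\circ K$ are
non-zero, because $\sum_{n\geq1}4^{-n}<1$. Finally,
$\bar\beta(\pi_j(B)\bar x)=\lim_n\bar\beta_n(\pi_j(A)\bar x_n)=0$ for all $j$. Thus
$\bar x$ generates a non-trivial invariant subspace of $B$.
\end{proof}

Note that if $A$ has no non-trivial invariant subspace, then every non-zero
operator commuting with $A$ is injective and has dense range.

\begin{proof}[Proof of Theorem~\ref{T:qs}(a)]
We first construct $K$. Put $\omega_0=1-z$ and
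$$\omega_k=\omega_{k-1}+(-1)^k\frac2{N_k}(1-z^{N_k}).$$
Then $\omega_k(1)=0$ and $\omega_k'(1)=(-1)^{k+1}$. So there are points
$0<\tau_0<\tau_1<\dots<1$ with $(-1)^k\omega_k(\tau_k)>0$. By Lemma~\ref{L:shift}
we can choose the $N_k$ successively so that $\sum_k(1+\norm{T^{N_k}})/N_k<\infty$,
and so that $\omega=\lim\omega_k$ has the sign of $\omega_k$ at $\tau_k$ for every
$k$. Then $\omega$ has infinitely many distinct zeros $\lambda_1,\lambda_2,\dots$
in $(0,1)$. Let $K$ be the norm limit of $\omega_k(T)$. By Lemma~\ref{L:shift},
$$K^*\psi_{s,\lambda}-\omega(\lambda)\psi_{s,\lambda}\to0\qquad(s\to\infty)$$
for $0<\lambda<1$. Taking $\lambda=\tau_0$ we see that $K\neq0$.

We verify \eqref{E:H} for $A=T$ and $p=1$. The sequences
$c_l=(\pi_j(\lambda_l))_j$ with $l\leq k$ form a triangular basis of $\ell_1^k$. So
it suffices to consider $c=\sum_{l\leq k}\alpha_lc_l$ with all $\alpha_l\neq0$. Take
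$\delta>0$ and distinct integers $r_1,\dots,r_k$. Put
$\psi_l=\psi_{r_l,\lambda_l}$ and
$$x=\delta\sum_lf_{v_{r_l}+1},\qquad\beta=\delta^{-1}\sum_l\alpha_l\psi_l,\qquad
\Lambda y=\delta^{-1}\sum_l\alpha_l\psi_l(y)c_l.$$
Then $\Lambda x=c$. Fix $\delta$ so small that $\norm x<\eps$ and
$\norm{\Lambda y}\geq\sum_l\abs{\psi_l(y)}$ for all $y$. As $\min r_l\to\infty$, we
have $K^*\beta\to0$. Also $[\beta,\cdot]-\Lambda\to0$ in operator norm, by
Lemma~\ref{L:shift} and dominated convergence. This proves \eqref{E:H}.

It remains to arrange that $Y_0$ is isomorphic to $\ell_1$. Let $\Lambda_n$ be the
map $\Lambda$ used at step $n\geq1$ of Lemma~\ref{L:qs}. We may require that
$\norm{[\beta_n,\cdot]-\Lambda_n}\leq4^{-n}$, and that all the functionals $\psi_l$
used in all the steps have disjoint supports. Then $\norm y_Y$ is equivalent to
$\norm y+\sum_n2^n\norm{\Lambda_ny}$, so $F$ is dense in $Y$. Let $I$ be the set of
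first indices of these supports. If $i$ is the first index of $\supp\psi_l$, then
$f_i^*(y)$ is determined by $\psi_l(y)$ and the other coordinates $f_j^*(y)$ with
$j\in\supp\psi_l$, and its modulus is at most the sum of their moduli. Hence
$$y\mapsto\bigl((f_i^*(y))_{i\notin I},\ (2^n\Lambda_ny)_{n\geq1}\bigr)$$
is an isomorphism of $Y$ onto $\ell_1\oplus(\sum_n\ell_1^{k_n})_{\ell_1}$, where
$k_n$ is the rank of $\Lambda_n$. This space is $\ell_1$.

To ensure that $Y_0=Y$, let $(i_n)$ list every index infinitely often. After step
$n$, choose $y_n\in\ell_1$ such that $w_n=Ky_n-f_{i_n}$ satisfies
$$\norm{w_n}+\sum_{k\leq n}2^k\norm{[\beta_k,w_n]}\leq2^{-n}.$$
At each later step $k$ require also that $\norm{[K^*\beta_k,y_n]}\leq4^{-k}$ and
$\Lambda_kf_{i_n}=0$. Then $\norm{w_n}_Y\leq3\cdot2^{-n}$. Hence $F\subset Y_0$,
and $Y_0=Y$.
\end{proof}

For (b) we use the following facts about the coupled-block construction
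\cite{Claude}, in the form proved in \cite[Definition~2.1, Section~2.c, Lemma~2.3
and Section~3]{Badea}. There are finite-dimensional Hilbert spaces $H_n$, each an
orthogonal sum of at least three copies of $H_{n-1}$, and cyclic nilpotent
contractions $A_n$ on $H_n$. Embed $H_{n-1}$ in $H_n$ by
$y\mapsto(y,0,\dots,0,y)/\sqrt2$, and let $H$ be the completion of $\bigcup H_n$.
An operator $B$ on $H_n$ extends to an operator $\widehat B$ on $H$ of the same
norm, which acts as $B$ in each copy of $H_n$ in $H_m$, for all $m\geq n$. Let
$\mathcal I_n$ be the unit ball of the algebra $A_n^2\,\mathbb C[A_n]$. Then:
\begin{enumerate}
\item[(i)] $\widehat A_n$ converges in norm to an operator $A$ without non-trivial
 invariant subspaces;
\item[(ii)] there are numbers $\Gamma_n>0$ with $\sum\Gamma_n<\infty$ such that, for
 all $B_-,B_+\in\mathcal I_{n-1}$, some element of $\mathcal I_n$ is within
 $\Gamma_n$ of $B_-\oplus0\oplus\dots\oplus0\oplus B_+$.
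\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:qs}(b)]
Choose $n_0$ with $\sum_{n>n_0}\Gamma_n<1$ and $\dim H_{n_0}\geq3$, and choose
$B_{n_0}\in\mathcal I_{n_0}$ of norm one. By (ii) there are $B_n\in\mathcal I_n$,
$n>n_0$, within $\Gamma_n$ of $B_{n-1}\oplus0\oplus\dots\oplus0\oplus B_{n-1}$. On
$H_{n-1}$, the operator $\widehat B_n-\widehat B_{n-1}$ and its adjoint both have
norm at most $\Gamma_n$. Hence $\widehat B_n$ converges strongly to an operator
$K\neq0$, and $\widehat B_n^*$ converges strongly to $K^*$. By (i), $K$ commutes
with $A$.

Take $p=2$ and all $\lambda_l=0$, and identify functionals with vectors. Let
$x,\beta\in H_m$. For $n>\max(m,n_0)$, regard them as elements of $H_{n-1}$, and put
$x^{(n)}=(0,x,0,\dots,0)$ and $\beta^{(n)}=(0,\beta,0,\dots,0)$ in $H_n$. Then
$$\norm{K^*\beta^{(n)}}\leq\sum_{k\geq n}\Gamma_k\norm\beta\to0.$$
Since $\widehat A_{n-1}$ acts as $A_{n-1}$ in every copy of $H_{n-1}$, (i) gives
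$[\beta^{(n)},x^{(n)}]\to[\beta,x]$. The pair $\delta x^{(n)}$,
$\delta^{-1}\beta^{(n)}$, with $\delta$ small and then $n$ large, therefore
satisfies \eqref{E:H} for $c=[\beta,x]$.

Such sequences $c$ are dense in $\ell_2$, even for a fixed $\beta\neq0$. Otherwise
there would be a non-zero analytic function $g$ on $\{\abs z<4\}$ such that $\beta$
annihilates the range of $g(A)$. But $g(A)$ is the product of an invertible operator
and finitely many operators $A-\lambda$, all of which have dense range. So
Lemma~\ref{L:qs} applies, and the resulting space is a separable
infinite-dimensional Hilbert space.
\end{proof}

\begin{remark}
The operator $B$ in Theorem~\ref{T:qs}(a) cannot be chosen to be an adjoint. This
follows from the argument by which \cite{ST} shows that $T$ is not one. Indeed, $B$
is injective, and $BK=KT$. By (A) and (B),
$T^{v_s+1}(f_{(n-s)a_n}+a_se_0)\to0$ as $n\to\infty$. If $B$ were an adjoint, every
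weak$^*$ cluster point of $(Kf_{(n-s)a_n})_n$ would therefore equal $-a_sKe_0$.
This would give $a_s\norm{Ke_0}\leq\norm K$ for all $s$, which is impossible.
\end{remark}

\end{document}
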